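# Structural stability of steady transonic nozzle flow with inflow boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the zero viscosity limit of the steady compressible Navier–Stokes equations near shock-free transonic flows, in two- and three-dimensional nozzles of any length with slip walls. We consider smooth nondegenerate potential flows that enter subsonically, leave supersonically and accelerate at their sonic points. Every such flow is a limit of strong Navier–Stokes solutions whose boundary data do not depend on the viscosity. The limit is the same for an open set of outflow velocities, so the viscous nozzle is choked. The hypotheses hold in every sufficiently slender de Laval nozzle with a nondegenerate throat.

## 1. Introduction

This paper concerns a slightly viscous gas accelerated through the speed of sound in a nozzle $\Omega\subset\mathbb R^d$, $d=2,3$. The density $\rho$ and the velocity $\mathbf u$ satisfy

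$$\operatorname{div}(\rho\mathbf u)=0\quad\text{in }\Omega,\tag{1.1}$$

$$\rho\,\mathbf u\cdot\nabla\mathbf u+\nabla P(\rho)=\varepsilon\mathcal L\mathbf u\quad\text{in }\Omega.\tag{1.2}$$

Here $\varepsilon$ is the inverse Reynolds number, and
$$\mathcal L=\mu\Delta+\lambda\nabla\operatorname{div}=\nu\nabla\operatorname{div}-\mu\operatorname{curl}\operatorname{curl},\qquad \mu>0,\quad\nu=\mu+\lambda>0.$$
The pressure is $P=a\rho^\gamma$ with $a>0$, $\gamma>1$, and the enthalpy is $h=P'/(\gamma-1)$. The nozzle is
$$\Omega=\{(x_1,\Theta(x_1,y)):0<x_1<L,\ y\in\Sigma\},$$
where $\Sigma\subset\mathbb R^{d-1}$ is a smooth bounded domain. The maps $\Theta(x_1,\cdot)$ form a smooth family of embeddings of $\overline\Sigma$ in $\mathbb R^{d-1}$, independent of $x_1$ near $0$ and near $L$.

The boundary consists of the inlet $\Gamma_{\rm in}$ at $x_1=0$, the outlet $\Gamma_{\rm out}$ at $x_1=L$, and the wall $\Gamma_w$, all taken closed. Writing $\mathbf u=(u_1,\mathbf u')$, we impose

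$$\begin{cases}\mathbf u'=0,\quad \tfrac12|\mathbf u|^2+h(\rho)=B,\quad\operatorname{div}\mathbf u=0&\text{on }\Gamma_{\rm in},\\ \mathbf u\cdot\mathbf n=0,\quad\operatorname{curl}\mathbf u\times\mathbf n=\mathcal A\mathbf u&\text{on }\Gamma_w,\\ u_1=g,\quad\operatorname{curl}\mathbf u\times\mathbf n=0&\text{on }\Gamma_{\rm out}.\end{cases}\tag{1.3}$$

Thus the gas enters axially from a reservoir of constant enthalpy $B$ and is withdrawn with velocity $g$. The mass flux is not prescribed.

The coefficient $\mathcal A$ is any smooth field of linear maps of the tangent spaces of $\Gamma_w$ that vanishes near the two ends. Navier's law with friction coefficient $\alpha$ corresponds to $\mathcal A=2\nabla\mathbf n-\alpha I$. It may therefore be imposed, with any $\alpha$, on the wall outside arbitrarily small neighbourhoods of the ends.

The classical picture of a de Laval nozzle [4] is inviscid. The gas becomes sonic near the throat, and the flow then no longer responds to the conditions downstream. Smooth transonic Euler flows of this kind have been studied by Kuz'min [14], Wang and Xin [22], and Weng and Xin [23]. Viscous nozzle flows have been analysed in one-dimensional and quasi-one-dimensional models [5, 10]. Transonic potential flow has also been approximated by means of an artificial viscosity [3].

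For the multidimensional Navier–Stokes system with inflow, strong solutions at fixed viscosity were constructed in [8, 19]. Small viscosity has been treated at low Mach number [9], in the subsonic regime [15], and in the supersonic regime. The supersonic result, by Jiang and Zhou [12], is our starting point. They consider supersonic shear flows in a short two-dimensional channel with moving no-slip walls. Their boundary data lie within $o(\varepsilon^{3/2})$ of an $\varepsilon$-dependent approximate solution. We know of no previous result that obtains a multidimensional smooth transonic nozzle flow as a limit of steady Navier–Stokes flows.

The Euler flows compatible with the inlet condition are potential. Let $\varphi\in C^\infty(\overline\Omega)$, $\mathbf U=\nabla\varphi$ and $\bar\rho>0$ satisfy, in $\overline\Omega$,

$$\operatorname{div}(\bar\rho\mathbf U)=0,\qquad\tfrac12|\mathbf U|^2+h(\bar\rho)=B,\qquad\varphi|_{\Gamma_{\rm in}}=0,\qquad\partial_{\mathbf n}\varphi|_{\Gamma_w}=0.\tag{1.4}$$

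Put $\bar W=(\bar\rho,\mathbf U)$, $q=|\mathbf U|$, $c^2=P'(\bar\rho)$, $M=q/c$ and $\mathbb A=\bar\rho(I-c^{-2}\mathbf U\otimes\mathbf U)$. We assume that the flow is transonic, accelerating and nondegenerate:

**(H1)** $q>0$ in $\overline\Omega$, $\ 0<U_1<c$ on $\Gamma_{\rm in}$, and $U_1>c$ on $\Gamma_{\rm out}$.

**(H2)** $\mathbf U\cdot\nabla q>0$ at every point of $\overline\Omega$ where $M=1$.

**(H3)** The linearization of (1.4) is injective. That is, if $\psi\in H^1(\Omega)$ vanishes on $\Gamma_{\rm in}$, and $\int_\Omega\mathbb A\nabla\psi\cdot\nabla\zeta=0$ for all $\zeta\in H^1(\Omega)$ vanishing on $\Gamma_{\rm in}\cup\Gamma_{\rm out}$, then $\psi=0$.

We look for $W=(\rho,\mathbf u)$ in the form

$$W=\bar W+W_e+W_p+W_o+V=:W_s+V,\qquad W_s=(\rho_s,\mathbf u_s),\quad V=(\varrho,\mathbf v).\tag{1.5}$$

Here $W_e$ is an Euler corrector and $W_p$ is a wall layer of width and amplitude $\varepsilon^{1/2}$. The outflow layer $W_o$ has width $\varepsilon$, and its amplitude is comparable to $g-U_1$. Our main result is the following.

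**Theorem 1.1.** *Let $d\in\{2,3\}$ and $d<p<\infty$, and assume (H1)–(H3). There are constants $\eta,\eta_1,\sigma,\kappa_0>0$ with the following property. Let $g\in C^\infty(\Gamma_{\rm out})$ have zero normal derivative on $\partial\Gamma_{\rm out}$, and let $\sup|g-U_1|\le\eta$. Then for all sufficiently small $\varepsilon$, problem (1.1)–(1.3) has a solution $W^\varepsilon\in W^{1,p}(\Omega)\times W^{2,p}(\Omega)$ with*

$$\|W^\varepsilon-\bar W\|_{L^\infty}+\varepsilon\|\nabla\mathbf u^\varepsilon\|_{L^\infty}\le\eta_1.\tag{1.6}$$

*For every solution in this class, the remainder in (1.5) satisfies*

$$\|V\|_{L^2}+\varepsilon^{1/2}\|\nabla\mathbf v\|_{L^2}\le C\varepsilon^{1+\sigma},\qquad\|V\|_{L^\infty}+\varepsilon\|\nabla\mathbf v\|_{L^\infty}\le C\varepsilon^\sigma.\tag{1.7}$$

*Consequently*

$$|W^\varepsilon-\bar W|\le C\big(\varepsilon^\sigma+e^{-\kappa_0(L-x_1)/\varepsilon}\big)\ \text{ in }\Omega,\qquad\|W^\varepsilon-\bar W\|_{L^2}\le C\varepsilon^{1/2}.\tag{1.8}$$

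*The mass flux $\int_{\Gamma_{\rm in}}\rho^\varepsilon u_1^\varepsilon$ converges to that of $\bar W$. The fluxes for any two such outflow data differ by at most $C\varepsilon^{1+\sigma}$. The constants $C$ are independent of $\varepsilon$.*

**Remark 1.2.** There is no smallness assumption on the length or shape of the nozzle, on the variation of the Euler flow, or on $\mathcal A$. Acceleration is required only at sonic points. Appendix A checks (H1)–(H3) for slender de Laval nozzles of arbitrary cross-section.

**Remark 1.3.** We do not prove uniqueness in the class (1.6), although by (1.7) any two solutions in it differ by $O(\varepsilon^{1+\sigma})$ in $L^2$. No-slip walls are not treated. In particular, Theorem 1.1 does not contain the theorem of [12].

We now describe the proof. The weighted estimate of [12] rests on the positivity of the acoustic energy flux in a supersonic flow. This flux degenerates when $M=1$ and is indefinite when $M<1$. Three observations overcome this.

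First, at a sonic point the flux has a single null direction. By (H2), the energy production is positive in that direction, and the wall layer does not contribute to it. The weight $e^{-K\varphi}$ therefore controls everything except the pressure in the strictly subsonic region. This is a positivity argument in the sense of Friedrichs [6], applied to the relative energy [2]. For the quasi-one-dimensional Euler equations, Ohnawa and Suzuki [18] also carry a weighted estimate across the sonic point.

Second, the subsonic pressure is compact as $\varepsilon\to0$, by a div–curl argument. Weak limits solve the linearized potential problem, so (H3) removes the remaining term.

Third, the resulting estimate is nonlinear and requires only smallness in $L^\infty$. Together with Hölder estimates at the scale $\varepsilon$, it closes as soon as the approximate solution has an error $O(\varepsilon^{1+\sigma})$. This low order is what permits data independent of $\varepsilon$.

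Section 2 constructs $W_s$. Section 3 proves the uniform estimate for the remainder. Section 4 solves the nonlinear problem by degree theory.

**Notation.** We write $\|\cdot\|$ for the $L^2$ norm and $|\cdot|_\Gamma$ for the norm of $L^2(\Gamma)$. Plane vector fields are regarded as three-dimensional when taking curls. We fix a smooth cut-off function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

Let $r$ be the distance to $\Gamma_w$, let $\mathbf N=\nabla r$, and let $\pi$ be the nearest-point projection onto $\Gamma_w$. Fix $r_0>0$ so that these are smooth for $r\le r_0$. We also require that, within $2r_0$ of the ends, the nozzle is cylindrical and $\mathcal A=0$. Put $\chi_w=\chi(r/r_0)$ and $\chi_o=\chi((L-x_1)/r_0)$.

The conditions in (1.3) that contain no derivative are called *essential*. A field $\mathbf z$ is *admissible* if $\mathbf z'=0$ on $\Gamma_{\rm in}$ and $\mathbf z\cdot\mathbf n=0$ on $\Gamma_w\cup\Gamma_{\rm out}$.

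Repeated reflection in the ends turns $\Omega$ into a smooth periodic tube. Admissible fields extend to it, with $z_1$ even and $\mathbf z'$ odd across $\Gamma_{\rm in}$, and with the opposite parities across $\Gamma_{\rm out}$. Scalars with homogeneous Dirichlet or Neumann conditions extend as well. Hence Gaffney's inequality and the usual $L^p$ and Schauder estimates [1] hold for these boundary conditions up to the edges of $\Omega$.

## 2. Formal asymptotic expansion around transonic flows

### 2.1. Euler correctors

We first solve the linearized potential equation. The multiplier is of the type used in [14, 23], and the commutator argument is similar to the radial point estimates in [21]. The parameter $\delta\in(0,1]$ equals $1$ except in the appendix.

Let $Q=(0,T)\times\Sigma$ and $D=(\partial_t,\delta^{-1}\nabla_y)$. Let $H=\{\psi\in H^1(Q):\psi|_{t=0}=0\}$, with norm $\|D\psi\|$. For a smooth symmetric matrix $A$ on $\overline Q$, we seek $\psi\in H$ such that

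$$\mathfrak a(\psi,\zeta):=\int_QAD\psi\cdot D\zeta=\int_Q\mathbf f\cdot D\zeta\quad\text{for all }\zeta\in H\text{ with }\zeta|_{t=T}=0.\tag{2.1}$$

We always assume that $A$ and $\mathbf f$ remain smooth under the reflection across $t=0$ that makes $\psi$ odd. Denote the diagonal blocks of $A$ by $k\in\mathbb R$ and $G$. We call $A$ *accelerating* if $G>0$, if $A>0$ at $t=0$, and if

$$\mathbf q:=\tfrac12w'\operatorname{diag}(k,-G)-\tfrac12wA_t+\beta A>0\quad\text{in }\overline Q,\qquad w=t(T-t)e^{-Kt},\tag{2.2}$$

for some $K$ and some smooth $\beta$ vanishing near $t=T$. A sufficient condition is

$$A=\operatorname{diag}(k,G),\quad G>0,\quad k|_{t=0}>0>k|_{t=T},\quad k_t<0\text{ where }k=0.\tag{2.3}$$

Indeed, for large $K$ we have $w'<0$ and $w/|w'|\le2/K$ on $\{k\le0\}$. So (2.2) holds on that set with $\beta=0$. We then take for $\beta$ a large multiple of a cut-off function supported in $\{k>0\}$, where $A>0$.

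**Lemma 2.1.** *Let $A$ be accelerating. Every solution of (2.1) satisfies*

$$\|\psi\|_H\le C\big(\|\mathbf f\|_{H^1}+\|\psi\|_{L^2(\operatorname{supp}\beta)}\big).\tag{2.4}$$

*Suppose that the homogeneous problem has only the zero solution. Then (2.1) is uniquely solvable, $\|\psi\|_H\le C_{A,\delta}\|\mathbf f\|_{H^1}$, and for $T'<T$ and $s\in\mathbb N$,*

$$\|D\psi\|_{H^s(t<T')}\le C_s\Big(\|\mathbf f\|_{H^{s+1}}+|A|_{C^{s+1}}\big(\|\mathbf f\|_{H^1}+\|\psi\|_H\big)\Big).\tag{2.5}$$

*If $\beta=\beta(t)$, then $C$ and $C_s$ are uniform in $\delta$ and in a $C^1$-neighbourhood of $A$.*

*Proof.* The operator $Z=w\partial_t+\beta$ generates a strongly continuous group on $H$, and the smooth functions form a core. Put $\mathfrak a_0=\mathfrak a$ and
$$\mathfrak a_{i+1}(\psi,\zeta)=\mathfrak a_i(Z\psi,\zeta)+\mathfrak a_i(\psi,Z\zeta).$$
Since $w(0)=w(T)=0$, we can integrate by parts in $t$ without boundary terms. Thus $\mathfrak a_i$ is a symmetric form on $H$ of norm at most $C_i|A|_{C^i}$, and $|\int\mathbf f\cdot DZ^i\theta|\le C_i\|\mathbf f\|_{H^i}\|\theta\|_H$. Moreover,

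$$\tfrac12\mathfrak a_1(\theta,\theta)=\int_Q(\mathbf qD\theta\cdot D\theta+\theta AD\theta\cdot D\beta)\ge c_0\|\theta\|_H^2-C\|\theta\|^2_{L^2(\operatorname{supp}\beta)}.\tag{2.6}$$

Every $Z\theta$ with $\theta\in\operatorname{Dom}Z$ is a test function in (2.1). Conversely, a smooth $\zeta$ vanishing near both ends equals $Z\theta$ for a smooth $\theta\in H$. To see this, integrate forward from $t=0$ and note that $\theta$ is independent of $t$ near $T$.

To prove (2.4), let $\theta=(1-\kappa^2Z^2)^{-1}\psi$ with $\kappa$ small. Then
$$\mathfrak a_1(\theta,\theta)-\mathfrak a_1(\kappa Z\theta,\kappa Z\theta)=2\mathfrak a(\psi,Z\theta)\le C\|\mathbf f\|_{H^1}\|\theta\|_H.$$
As $\kappa\to0$, we have $\theta\to\psi$ and $\kappa Z\theta\to0$ in $H$. Now use (2.6).

For existence, the definition of $\mathfrak a_i$ gives
$$\mathfrak a(\theta,(-Z)^j\zeta)=\sum_{i=0}^j(-1)^i\tbinom ji\,\mathfrak a_i(Z^{j-i}\theta,\zeta).$$
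Take $\zeta=Z^{j+1}\theta$ and move one more factor $Z$. This yields

$$(-1)^j\mathfrak a(\theta,Z^{2j+1}\theta)=(j+\tfrac12)\mathfrak a_1(Z^j\theta,Z^j\theta)+\sum_{i=1}^jc_{ij}\mathfrak a_{i+1}(Z^{j-i}\theta,Z^j\theta)\tag{2.7}$$

with numerical constants $c_{ij}$. Fix $s$ and put $\mathcal M=Z(1-\kappa^2Z^2)^s$. Note that $\|Z^j\theta\|\le C\|Z^{j-1}\theta\|_H$. For small $\kappa$ and $\theta\in\bigcap_j\operatorname{Dom}Z^j$, it follows from (2.6) and (2.7) that
$$\mathfrak a(\theta,\mathcal M\theta)+C\|\theta\|^2\ge c_1\sum_{j\le s}\kappa^{2j}\|Z^j\theta\|_H^2.$$

We use Lions' form of the Lax–Milgram lemma [16]. If a bilinear form is continuous in its first argument on a Hilbert space and coercive on a subspace of test functions, then the corresponding problem has a bounded linear solution operator. Apply this to $\mathfrak a(\psi,\mathcal M\theta)+C(\psi,\theta)$ on $\operatorname{Dom}Z^s$, and call the operator $S$. Consider the equation
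$$\psi=S\Big[\theta\mapsto\int\mathbf f\cdot D\mathcal M\theta+C(\psi,\theta)\Big].$$
Its right side is compact in $\psi$. Its solutions solve (2.1), because $(1-\kappa^2Z^2)^s$ is invertible on $\bigcap_j\operatorname{Dom}Z^j$. By uniqueness and the Fredholm alternative, it is solvable. Hence the solution of (2.1) exists and lies in every $\operatorname{Dom}Z^s$. The case $s=0$ gives the bound in $H$.

Finally, (2.7) with $\theta=\psi$ gives, for $j\ge1$,
$$\|Z^j\psi\|_H\le C\Big(\|\mathbf f\|_{H^{j+1}}+\sum_{i=1}^j|A|_{C^{i+1}}\|Z^{j-i}\psi\|_H\Big).$$
This controls $\partial_t^jD\psi$ away from the ends. Near $t=0$ we have $A>0$, and the local energy estimate for the reflected equation gives the same recursion for $\partial_t^jD\psi$.

For fixed $t$, the function $\Psi=\psi/\delta$ solves the elliptic conormal problem
$$\int_\Sigma(AD\psi-\mathbf f)'\cdot\nabla_y\zeta=\delta\int_\Sigma\partial_t(AD\psi-\mathbf f)_1\,\zeta,$$
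whose principal coefficient is $G$. Also $\nabla_y\psi_t=\delta\,\partial_t\nabla_y\Psi$. Thus each $y$-derivative of $D\psi$ is estimated by one $t$-derivative, uniformly in $\delta$. Induction and interpolation of the products of norms give (2.5). ∎

We return to $\Omega$. By (H1), every streamline runs from the inlet to the outlet. We use $t=\varphi$ and the label $y\in\Sigma$ of the streamline as coordinates. Since $\mathbf U\cdot\nabla y=0$, the form $\int\mathbb A\nabla\psi\cdot\nabla\zeta$ has matrix $\operatorname{diag}(k,G)$, where $k$ is a positive multiple of $1-M^2$.

The odd extension of $\varphi$ across the subsonic inlet is smooth by elliptic regularity, so $k$ and $G$ are even in $t$. Extend them beyond the outlet to a cylinder $Q$, keeping $k<0<G$ there. Then (H2) gives (2.3). A homogeneous solution vanishes in $\Omega\supset\{k>0\}$ by (H3), and hence in $Q$ by (2.4). So all of Lemma 2.1 applies.

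Define $\mathbf z_e$ by integrating along streamlines:
$$\mathbf U\cdot\nabla\mathbf z_e+\mathbf z_e\cdot\nabla\mathbf U=\bar\rho^{-1}\mathcal L\mathbf U,\qquad\mathbf z_e|_{\Gamma_{\rm in}}=0.$$
Let $b_N$ be the profile in (2.10) below. It does not depend on the Euler corrector, and it vanishes near the inlet. Choose a smooth $\psi_0$ with
$$\psi_0|_{\Gamma_{\rm in}}=0,\qquad(\nabla\psi_0+\mathbf z_e)\cdot\mathbf N=-b_N|_{Y=0}\quad\text{on }\Gamma_w.$$

Put $f=-\operatorname{div}(\mathbb A\nabla\psi_0+\bar\rho\mathbf z_e)$. To avoid singularities at the edge of the inlet, we cut $f$ off at distance $\ell=\varepsilon^{1/60}$ and solve
$$\operatorname{div}(\mathbb A\nabla\psi_1)=(1-\chi(x_1/\ell))f,\qquad\psi_1|_{\Gamma_{\rm in}}=0,\qquad\partial_{\mathbf n}\psi_1|_{\Gamma_w}=0.$$
After extending the source and writing it as a $t$-derivative, this is (2.1). By Lemma 2.1, $|\psi_1|_{C^4(\overline\Omega)}\le C\ell^{-6}$.

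With $\psi=\psi_0+\psi_1$, define $\bar W+W_e=(\rho_e,\mathbf u_e)$ by

$$\mathbf u_e=\nabla(\varphi+\varepsilon\psi)+\varepsilon\mathbf z_e,\qquad h(\rho_e)=B-\tfrac12|\nabla(\varphi+\varepsilon\psi)|^2.\tag{2.8}$$

Then $|W_e|_{C^3}\le C\varepsilon_1$, where $\varepsilon_1=\varepsilon^{9/10}$. The essential inlet conditions hold exactly. Equations (1.1)–(1.2) hold up to $O(\varepsilon_1^2+\varepsilon\mathbf 1_{x_1<\ell})$.

### 2.2. Weak boundary layer correctors

The wall layer is of the type found in [11]. Let $Y=r/\sqrt\varepsilon$. Define $W_i=\bar W+W_e+W_p=(\rho_i,\mathbf u_i)$ by
$$\mathbf u_i=\mathbf u_e+\chi_w(\sqrt\varepsilon\,\mathbf b+\varepsilon b_N\mathbf N),\qquad h(\rho_i)=h(\rho_e)+\varepsilon\chi_wh_p.$$
The profiles are functions of $(\pi x,Y)$, and $\mathbf b$ is tangent to the wall. With all coefficients evaluated on $\Gamma_w$, we require

$$\mathbf U\cdot\nabla_\Gamma\mathbf b+\partial_{\mathbf N}(\mathbf U\cdot\mathbf N)\,Y\partial_Y\mathbf b+\mathbf b\cdot\nabla\mathbf U+\mathbf N\partial_Yh_p=\frac\mu{\bar\rho}\partial_Y^2\mathbf b,\tag{2.9}$$

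$$\partial_Y\mathbf b|_{Y=0}=-\mathcal A\mathbf U,\qquad\mathbf b|_{x_1=0}=0,\qquad b_N=\bar\rho^{-1}\int_Y^\infty\operatorname{div}_\Gamma(\bar\rho\mathbf b)\,dY.\tag{2.10}$$

Consider the tangential part of (2.9) along a wall streamline. A fundamental matrix removes the zeroth-order terms, and a rescaling of $Y$ removes the drift. After a change of time, we obtain the heat equation on a half-line, with smooth Neumann data that vanish for small times.

Hence $\mathbf b$ is smooth, vanishes near the inlet, and decays rapidly in $Y$ with all derivatives. The normal part of (2.9), integrated from $Y=\infty$, gives $h_p$ with the same properties.

These equations cancel the terms of order $\sqrt\varepsilon$ in (1.1)–(1.2). The layer therefore adds an error $O(\varepsilon_1(1+Y)^{-2})$. On $\Gamma_w$ we have $\mathbf u_i\cdot\mathbf n=0$ and $\operatorname{curl}\mathbf u_i\times\mathbf n-\mathcal A\mathbf u_i=O(\sqrt\varepsilon)$. Moreover,

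$$|W_i-\bar W|\le C\sqrt\varepsilon,\quad|\nabla(W_i-\bar W)|\le C\mathfrak j,\quad|\nabla^2W_i|\le C\varepsilon^{-1/2},\qquad\mathfrak j:=(1+Y)^{-2}+\sqrt\varepsilon.\tag{2.11}$$

### 2.3. Outflow layer correctors

Let $s=(x_1-L)/\varepsilon\le0$. For each $x'$ in the outlet, put $(\rho_*,u_*)=(\rho_i,u_{i,1})(L,x')$ and $m=\rho_*u_*$. The one-dimensional outflow layer (cf. [13]) solves
$$\nu\partial_s\mathsf u=m(\mathsf u-u_*)+P(\mathsf r)-P(\rho_*),\qquad\mathsf r=m/\mathsf u,\qquad\mathsf u(0)=g.$$
The derivative of the right side in $\mathsf u$ is $m(1-P'(\mathsf r)/\mathsf u^2)$. By (H1), it is bounded below by a positive constant when $\eta$ and $\varepsilon$ are small. So $W_o^0=(\mathsf r-\rho_*,(\mathsf u-u_*)\mathbf e_1)$ equals $g-u_*$ times a smooth function that decays exponentially in $s$ with all derivatives.

Add $W_o^0$ to $W_i$ and expand $W_i$ about $x_1=L$. The terms of order $\varepsilon^{-1}$ in (1.1)–(1.2) cancel. The terms of order one are smooth functions of $s$, $g$, $\nabla'g$ and the traces of $W_i$ and $\nabla W_i$, and they decay exponentially in $s$. Replace $W_i$ by $\bar W$ in these terms, and call the result $(\mathsf R_0,\mathsf R_1,\mathsf R')(x',s)$.

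With the same replacement in $m,\mathsf r,\mathsf u$, we solve
$$\begin{aligned}\partial_s\mathsf m^1&=-\mathsf R_0,\qquad\mathsf m^1=\mathsf u\mathsf r^1+\mathsf r\mathsf u^1,\\ \partial_s\big(m\mathsf u^1+P'(\mathsf r)\mathsf r^1-\nu\partial_s\mathsf u^1\big)&=-\mathsf R_1-\mathsf m^1\partial_s\mathsf u,\\ \partial_s\big(m\mathsf v^1-\mu\partial_s\mathsf v^1\big)&=-\mathsf R'.\end{aligned}$$
Integration from $-\infty$ leaves first-order equations for $\mathsf u^1$ and $\mathsf v^1$, all of whose solutions decay exponentially as $s\to-\infty$. We may therefore impose $\mathsf u^1(0)=0$ and $\partial_s\mathsf v^1(0)=\nabla'(g-U_1)$. Set
$$W_o=\chi_o\Big[W_o^0+\varepsilon\big(\mathsf r^1,\mathsf u^1,(1-\chi(Y))\mathsf v^1\big)\Big].$$
The factor $1-\chi(Y)$ keeps the velocity tangent to the wall.

Choose $\kappa_0>0$ smaller than all the decay rates above, and put
$$E=e^{-\kappa_0(L-x_1)/\varepsilon},\qquad\omega=1+E/\varepsilon.$$
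By (2.11), the replacements and cut-offs leave an additional error $O(\mathfrak jE)$ in (1.1)–(1.2). On the outlet, $u_{s,1}=g$ and $\operatorname{curl}\mathbf u_s\times\mathbf n=O(\mathfrak j)$.

### 2.4. The approximate solution $W_s$

For $W=(\rho,\mathbf u)$, define the residual $\mathcal N(W)=(F_0,\mathbf F,\mathbf k)$ by
$$F_0=\rho^{-1}\operatorname{div}(\rho\mathbf u),\qquad\mathbf F=\rho\mathbf u\cdot\nabla\mathbf u+\nabla P-\varepsilon\mathcal L\mathbf u,$$
$$\mathbf k(\mathbf u)=\nu(\operatorname{div}\mathbf u)\mathbf n\ \text{ on }\Gamma_{\rm in},\qquad\mathbf k(\mathbf u)=\mu(\operatorname{curl}\mathbf u\times\mathbf n-\mathcal A\mathbf u)\ \text{ on }\Gamma_w\cup\Gamma_{\rm out},$$
where $\mathcal A=0$ on $\Gamma_{\rm out}$. Write $\mathcal N(W_s)=(F_{0s},\mathbf F_s,\mathbf k_s)$. We measure residuals by
$$\|(F_0,\mathbf F,\mathbf k)\|_*=\|\omega^{-1/2}(F_0,\mathbf F)\|+\varepsilon^{3/4}|\mathbf k|_{\Gamma_{\rm in}\cup\Gamma_w}+\varepsilon|\mathbf k|_{\Gamma_{\rm out}}.$$

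**Theorem 2.2.** *Let $\eta$ be small and let $g$ be as in Theorem 1.1. For $\varepsilon$ small, depending on $\eta$ and $g$, the function $W_s$ is smooth and satisfies the essential conditions. With $C_0$ independent of $\eta$, $g$ and $\varepsilon$,*

$$\begin{gathered}|W_s-\bar W|\le C_0\eta,\\ |\nabla(\mathbf u_s-\mathbf U)-\chi_w\mathbf N\otimes\partial_Y\mathbf b|+|\nabla(\rho_s-\bar\rho)|+\varepsilon|\nabla^2W_s|+|F_{0s}|+|\mathbf F_s|\le C_0\eta\,\omega.\end{gathered}\tag{2.12}$$

*Moreover, $\|\mathcal N(W_s)\|_*\le C\varepsilon^{1+\sigma_0}$ with $\sigma_0=1/120$.*

*Proof.* The only contributions to (2.12) that are not $o(1)$, respectively $o(1)\,\omega$, come from $W_o^0$ and its $x_1$-derivatives. They carry the factor $|g-u_*|\le2\eta$. Next, the preceding subsections give
$$|F_{0s}|+|\mathbf F_s|\le C\big(\varepsilon\mathbf 1_{x_1<\ell}+\varepsilon_1^2+\varepsilon_1(1+Y)^{-2}+\mathfrak jE\big).$$
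These four terms contribute $O(\varepsilon\ell^{1/2})$, $O(\varepsilon_1^2)$, $O(\varepsilon_1\varepsilon^{1/4})$ and $O(\varepsilon^{5/4})$ to the norm. Finally, $\mathbf k_s=O(\sqrt\varepsilon+E)$ on $\Gamma_{\rm in}\cup\Gamma_w$ and $\mathbf k_s=O(\mathfrak j)$ on $\Gamma_{\rm out}$. This contributes $O(\varepsilon^{5/4})$. ∎

## 3. The Remainder System

For $V=(\varrho,\mathbf v)$, let
$$\|V\|_{\mathcal X}^2=\int_\Omega\omega|V|^2+\varepsilon\|\nabla\mathbf v\|^2+|V|^2_{\Gamma_{\rm in}}.$$
The trace inequality gives

$$\varepsilon^{1/4}|\mathbf v|_{\partial\Omega}+|\mathbf v|_{\Gamma_{\rm out}}\le C\|V\|_{\mathcal X}.\tag{3.1}$$

For admissible $\mathbf z$ we have Green's formula

$$-\int_\Omega\mathcal L\mathbf v\cdot\mathbf z=\mathfrak b(\mathbf v,\mathbf z)-\mu\int_{\Gamma_w}\mathcal A\mathbf v\cdot\mathbf z-\int_{\partial\Omega}\mathbf k(\mathbf v)\cdot\mathbf z,\tag{3.2}$$

where $\mathfrak b(\mathbf v,\mathbf z)=\int_\Omega(\mu\operatorname{curl}\mathbf v\cdot\operatorname{curl}\mathbf z+\nu\operatorname{div}\mathbf v\operatorname{div}\mathbf z)$. This section proves the following uniform estimate.

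**Theorem 3.1.** *There are $\eta_0,C>0$, independent of $g$, with the following property. Let $\eta,\varepsilon\le\eta_0$, and let $W_s$ be smooth and satisfy (2.12). Let $W\in W^{1,p}\times W^{2,p}$. Suppose that $W$ and $W_s$ satisfy the essential conditions, and that $V=W-W_s$ has $\|V\|_{L^\infty}\le\eta_0$. Then*
$$\|V\|_{\mathcal X}\le C\|\mathcal N(W)-\mathcal N(W_s)\|_*.$$

### 3.1. Weighted estimates

**Lemma 3.2.** *There is $M_1<1$ such that, under these assumptions with $\eta_0$ small,*

$$\|V\|_{\mathcal X}\le C\big(\|\mathcal N(W)-\mathcal N(W_s)\|_*+\|\varrho\|_{L^2(M\le M_1)}\big).\tag{3.3}$$

*Proof.* **Step I: the energy identity.** Put
$$\Pi=\frac{P(\rho)-P(\rho_s)-P'(\rho_s)\varrho}{\gamma-1},\qquad\mathbf J=\big(\tfrac12\rho|\mathbf v|^2+\Pi\big)\mathbf u+(P(\rho)-P(\rho_s))\mathbf v,$$
and write $[h]=h(\rho)-h(\rho_s)$. The definitions of the residuals give
$$\rho\mathbf u\cdot\nabla\mathbf v+\rho\mathbf v\cdot\nabla\mathbf u_s+\rho\nabla[h]-\varepsilon\mathcal L\mathbf v=\mathbf F-\mathbf F_s-\frac\varrho{\rho_s}(\mathbf F_s+\varepsilon\mathcal L\mathbf u_s),$$
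$$\operatorname{div}\big(\Pi\mathbf u+(P(\rho)-P(\rho_s))\mathbf v\big)+(\gamma-1)\Pi\operatorname{div}\mathbf u_s=\rho\mathbf v\cdot\nabla[h]+\rho[h]F_0-P'(\rho_s)\varrho F_{0s}.$$
Multiply the first identity by $\mathbf v$ and add the second. Using (2.12), we obtain

$$\begin{aligned}&\operatorname{div}\mathbf J+\rho\,\mathbf v\cdot(\mathbf v\cdot\nabla)\mathbf u_s+(\gamma-1)\Pi\operatorname{div}\mathbf u_s-\varepsilon\mathbf v\cdot\mathcal L\mathbf v\\&\qquad\le C|V|\big(|F_0-F_{0s}|+|\mathbf F-\mathbf F_s|\big)+C\eta_0\,\omega|V|^2.\end{aligned}\tag{3.4}$$

With $\xi=c\varrho/\bar\rho$, we have, up to errors $O(\eta_0|V|^2)$,

$$\Pi=\tfrac12\bar\rho\xi^2,\qquad\mathbf J=\bar\rho\big[\tfrac12(|\mathbf v|^2+\xi^2)\mathbf U+c\xi\mathbf v\big].\tag{3.5}$$

We integrate (3.4) against the weight $\mathsf w=e^{-K\varphi}(1-\kappa E)$, where $0<\kappa\le\frac12$. The second factor is in the spirit of Goodman [7]. We have
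$$-\nabla\mathsf w=K\mathsf w\,\mathbf U+\kappa\kappa_0\varepsilon^{-1}Ee^{-K\varphi}\mathbf e_1.$$
The constants are chosen in the order $K$, $\kappa$, $\eta_0$.

**Step II: the choice of $K$.** Split $\mathbf v$ into its component $v_\parallel$ along $\mathbf U$ and its orthogonal part $\mathbf v_\perp$. Since $|\mathbf U\cdot\mathbf N|\le Cr$ and $r|\partial_Y\mathbf b|\le C\sqrt\varepsilon$, the wall layer satisfies
$$|\chi_w(\mathbf v\cdot\mathbf N)(\mathbf v\cdot\partial_Y\mathbf b)|\le C_b|\mathbf v_\perp||\mathbf v|+C\sqrt\varepsilon|\mathbf v|^2.$$
Also, $\mathbf N\otimes\partial_Y\mathbf b$ has zero trace. The first part of $-\nabla\mathsf w$, together with the second and third terms of (3.4), therefore contributes at least $\mathsf w\bar\rho(KQ_0+Q_1)-C_K\sqrt{\eta_0}\,\omega|V|^2$, where
$$\begin{aligned}Q_0&=\tfrac12q^2|\mathbf v_\perp|^2+\tfrac12q(q-c)(v_\parallel^2+\xi^2)+\tfrac12qc\,(v_\parallel+\xi)^2,\\Q_1&=\mathbf v\cdot(\mathbf v\cdot\nabla)\mathbf U+\tfrac{\gamma-1}2\xi^2\operatorname{div}\mathbf U-C_b|\mathbf v_\perp||\mathbf v|.\end{aligned}$$

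Consider the compact set of all $(x,\xi,\mathbf v)$ with $\xi^2+|\mathbf v|^2=1$ such that $M(x)\ge1$ or $\xi=0$. On this set $Q_0\ge0$, with equality only if $M=1$, $\mathbf v_\perp=0$ and $v_\parallel=-\xi$. By (1.4), $\operatorname{div}\mathbf U=M^2q^{-1}\mathbf U\cdot\nabla q$. At the zeros of $Q_0$, hypothesis (H2) therefore gives
$$Q_1=\frac{\gamma+1}{2q}(\mathbf U\cdot\nabla q)\,\xi^2>0.$$
Hence we can fix $K$ so that $KQ_0+Q_1$ is positive on this compact set, and so on a neighbourhood of it. By homogeneity, there are $M_1<1$ and $c_0>0$ with
$$KQ_0+Q_1\ge c_0|V|^2-C\varrho^2\mathbf 1_{M\le M_1}.$$

**Step III: the outflow layer and the viscous term.** Near the outlet we have $U_1>c$, so $J_1\ge c_0|V|^2$. Elsewhere $E/\varepsilon$ is exponentially small. Up to such an error, the second part of $-\nabla\mathsf w$ contributes at least $c_1\kappa\varepsilon^{-1}\int E|V|^2$.

Gaffney's and Young's inequalities give
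$$\varepsilon\mathfrak b(\mathbf v,\mathsf w\mathbf v)\ge c_1\varepsilon\|\nabla\mathbf v\|^2-C\varepsilon\|\mathbf v\|^2-C\kappa^2\varepsilon^{-1}\int_\Omega E|\mathbf v|^2.$$
Fix $\kappa$ so small that the last term is absorbed. By (3.1), the boundary terms from (3.2) are at most
$$C\sqrt\varepsilon\|V\|^2_{\mathcal X}+C\|\mathcal N(W)-\mathcal N(W_s)\|_*\|V\|_{\mathcal X}.$$

**Step IV: the boundary flux.** We have $\mathbf J\cdot\mathbf n=0$ on the wall and $\mathbf J\cdot\mathbf n\ge0$ on the outlet. On the inlet $\mathbf v'=0$, and the Bernoulli condition gives $\xi=-Mv_1+O(\eta_0|V|)$. Then (3.5) yields
$$\mathbf J\cdot\mathbf n=\tfrac12\bar\rho U_1(1-M^2)v_1^2+O(\eta_0|V|^2)\ge c_0|V|^2.$$
Collecting the four steps and taking $\eta_0$ small proves (3.3). ∎

### 3.2. Compactness of the subsonic pressure

**Proof of Theorem 3.1.** Suppose that the theorem fails for $\eta_0=1/n$ and $C=n$, for every large $n$. Divide the corresponding differences by $\Lambda_n=\|V\|_{\mathcal X}$, and call the results $V_n=(\varrho_n,\mathbf v_n)$. The normalized residual differences tend to zero. By Lemma 3.2,

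$$\liminf_{n\to\infty}\|\varrho_n\|_{L^2(M\le M_1)}>0.\tag{3.6}$$

Put $\mathfrak h_n=c^2\varrho_n/\bar\rho$. After passing to a subsequence, $(\mathfrak h_n,\mathbf v_n)\rightharpoonup(\mathfrak h,\mathbf v)$ in $L^2$.

**Step I: weak formulation.** The normalized differences of the mass and momentum fluxes are
$$\mathbf m_n=\frac{\rho\mathbf u-\rho_s\mathbf u_s}{\Lambda_n}=\bar\rho\mathbf v_n+\varrho_n\mathbf U+o(|V_n|),$$
$$\mathbf T_n=\rho\mathbf u\otimes\mathbf v_n+\mathbf m_n\otimes\mathbf u_s+\big(\bar\rho\mathfrak h_n+o(|V_n|)\big)I.$$
Away from the outlet, $\operatorname{div}\mathbf m_n$ and $\operatorname{div}\mathbf T_n-\varepsilon\mathcal L\mathbf v_n$ tend to zero in $L^2$. Let $\zeta,\mathbf z\in H^1$ vanish in a fixed neighbourhood of the outlet, with $\mathbf z$ admissible. Then

$$\int_\Omega\mathbf m_n\cdot\nabla\zeta+\int_{\Gamma_{\rm in}}m_{n,1}\zeta=o(1)\|\zeta\|,\tag{3.7}$$

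$$\int_\Omega\mathbf T_n:\nabla\mathbf z+\int_{\Gamma_{\rm in}}T_{n,11}z_1-\varepsilon\mathfrak b(\mathbf v_n,\mathbf z)=o(1)\big(\|\mathbf z\|+|\mathbf z|_{\partial\Omega}\big).\tag{3.8}$$

Subtract (3.7), with $\zeta=\mathbf U\cdot\mathbf z$, from (3.8). On the inlet, $T_{n,11}-U_1m_{n,1}=o(|V_n|)$ by the Bernoulli condition, and $|V_n|_{\Gamma_{\rm in}}\le1$. In the interior, $\nabla\mathbf U$ is symmetric and $\varrho_n\mathbf U\cdot\nabla\mathbf U=-\mathfrak h_n\nabla\bar\rho$. Writing $[\mathbf U,\mathbf z]=\mathbf U\cdot\nabla\mathbf z-\mathbf z\cdot\nabla\mathbf U$, we obtain

$$I_n(\mathbf z):=\int_\Omega\big(\bar\rho\,\mathbf v_n\cdot[\mathbf U,\mathbf z]+\mathfrak h_n\operatorname{div}(\bar\rho\mathbf z)\big)=o(1)\|\mathbf z\|_{H^1}.\tag{3.9}$$

**Step II: the tangential inlet condition.** We claim that $I_n(\mathbf z)\to0$ for every smooth $\mathbf z$ that is tangent to the wall and vanishes near the outlet, even if $\mathbf z'\ne0$ on $\Gamma_{\rm in}$. Let $m_0(x')=\bar\rho U_1(0,x')$ and
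$$\mathbf y=(0,\mathbf z'(0,x'))\,\chi(x_1/r_0)\,e^{-m_0x_1/(\mu\varepsilon)}.$$
Then $\mathbf z-\mathbf y$ is admissible in (3.8). It suffices to show that $\int\mathbf T_n:\nabla\mathbf y-\varepsilon\mathfrak b(\mathbf v_n,\mathbf y)\to0$.

We have $\|\nabla'\mathbf y\|+\|x_1\partial_1\mathbf y\|\le C\sqrt\varepsilon$, and $|\mathbf u_s'|\le Cx_1$ near the inlet. So this expression equals
$$\int_\Omega\big(\rho u_1\mathbf v_n'-\mu\varepsilon\,\partial_1\mathbf v_n'+\mu\varepsilon\nabla'v_{n,1}\big)\cdot\partial_1\mathbf y'+o(1).$$
Hardy's inequality gives $\int|\mathbf v_n'||\partial_1\mathbf y|\le C\sqrt\varepsilon\|\nabla\mathbf v_n\|\le C$. Hence we may replace $\rho u_1$ by $m_0$.

Now integrate by parts, using $\mathbf v_n'=0$ on the inlet and $\mathbf y\cdot\mathbf n=0$ on the wall. The integral becomes
$$\int_\Omega\mathbf v_n'\cdot(m_0\partial_1\mathbf y'+\mu\varepsilon\,\partial_1^2\mathbf y')-\mu\varepsilon\int_\Omega v_{n,1}\,\partial_1\operatorname{div}\mathbf y.$$
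The first term is exponentially small, and the second is $O(\sqrt\varepsilon)$. This proves the claim.

**Step III: the weak limit is zero.** Define $\psi\in L^2$ by integrating $\mathbf U\cdot\nabla\psi=-\mathfrak h$ along streamlines, with zero data on the inlet. Since $\operatorname{div}(\bar\rho\mathbf U)=0$, we have the identity
$$\operatorname{div}\big(\mathbf U\operatorname{div}(\bar\rho\mathbf z)\big)=\operatorname{div}\big(\bar\rho[\mathbf U,\mathbf z]\big).$$
Step II therefore gives
$$\int_\Omega\big(\bar\rho\,\mathbf v\cdot\mathbf X+\psi\operatorname{div}(\bar\rho\mathbf X)\big)=0,\qquad\mathbf X=[\mathbf U,\mathbf z].$$

Every smooth $\mathbf X$ that is tangent to the wall and vanishes near the outlet has this form. Indeed, we can solve for $\mathbf z$ backward from the outlet, and the flow of $\mathbf U$ preserves tangency. Thus $\psi\in H^1$, $\nabla\psi=\mathbf v$ and $\psi|_{\Gamma_{\rm in}}=0$.

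It follows that $\mathbf m_n\rightharpoonup\mathbb A\nabla\psi$. By (3.7) and (H3), $\psi=0$. In particular $\mathfrak h=0$.

**Step IV: strong convergence.** Choose cut-off functions $0\le\vartheta,\tilde\vartheta\le1$ supported in $\{M<1\}$. We take $\vartheta=1$ on $\{M\le M_1\}$ and near the inlet, and $\tilde\vartheta=1$ near $\operatorname{supp}\vartheta$. Solve the elliptic problem
$$\operatorname{div}\big(\bar\rho(I-\tilde\vartheta c^{-2}\mathbf U\otimes\mathbf U)\nabla\Phi_n\big)=\mathfrak h_n,\qquad\Phi_n|_{\Gamma_{\rm in}}=0,\qquad\partial_{\mathbf n}\Phi_n|_{\Gamma_w\cup\Gamma_{\rm out}}=0.$$
The reflected coefficients are Lipschitz, so $\Phi_n\rightharpoonup0$ in $H^2$. Hence $\nabla\Phi_n\to0$ in $L^2(\Omega)$ and in $L^2(\Gamma_{\rm in})$.

The field $\vartheta\nabla\Phi_n$ is admissible. By (3.7) and (3.9),
$$I_n(\vartheta\nabla\Phi_n)-\int_\Omega\mathbf m_n\cdot\nabla(\vartheta\,\mathbf U\cdot\nabla\Phi_n)\to0.$$
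The products of $\mathbf v_n$ with $\nabla^2\Phi_n$ cancel, and the terms without $\nabla^2\Phi_n$ tend to zero. What remains is
$$\int_\Omega\vartheta\,\mathfrak h_n\,\mathbb A:\nabla^2\Phi_n=\int_\Omega\vartheta\,\mathfrak h_n^2+o(1).$$
Thus $\int\vartheta\mathfrak h_n^2\to0$, which contradicts (3.6). ∎

## 4. Solutions to the Nonlinear System

For $\tau\in[0,1]$, consider the problem

$$\mathcal N(W)=(1-\tau)\mathcal N(W_s),\qquad W\text{ satisfies the essential conditions}.\tag{4.1}$$

For $\tau=1$ this is (1.1)–(1.3). Let $\mathcal Y$ be the space of $V\in C^0(\overline\Omega)\times C^1(\overline\Omega)$ with $\mathbf v$ admissible, normed by $\|V\|_{L^\infty}+\varepsilon\|\nabla\mathbf v\|_{L^\infty}$. Let
$$\mathcal O=\{W_s+V:\|V\|_{\mathcal Y}<\eta_0\}.$$
We decrease $\eta_0$ when necessary, independently of $g$ and $\varepsilon$.

We rewrite (4.1) in terms of the effective viscous flux, as in [17]. Since $g$ and $U_1$ have zero normal derivative on $\partial\Gamma_{\rm out}$, the smooth field
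$$\mathbf U_g=\mathbf U+\nabla\big[\chi_o\,(x_1-L)(g-U_1(L,x'))\big]-r\chi_w(\mathcal A\mathbf U)\circ\pi$$
satisfies all the conditions in (1.3) that involve only the velocity. Put
$$\mathbf u_\tau=\tau\mathbf U_g+(1-\tau)\mathbf u_s,\qquad\mathring{\mathbf u}=\mathbf u-\mathbf u_\tau,\qquad P_0=P\big(h^{-1}(B-\tfrac12|\mathbf u|^2)\big).$$
Let $\mathcal B$ be the space of admissible fields in $W^{2,p}$ with $\mathbf k=0$. The boundary conditions in (4.1) say that $\mathring{\mathbf u}\in\mathcal B$ and that $P=P_0$ on $\Gamma_{\rm in}$. The momentum equation becomes

$$-\varepsilon\mathcal L\mathring{\mathbf u}+\nabla P=\mathbf f:=(1-\tau)\mathbf F_s-\rho\mathbf u\cdot\nabla\mathbf u+\varepsilon\mathcal L\mathbf u_\tau.\tag{4.2}$$

Extend $\mathbf n$ and $\mathcal A$ smoothly from the wall, with $\mathcal A=0$ near the ends. Then $\operatorname{curl}\mathring{\mathbf u}$ and $\mathbf n\times\mathcal A\mathring{\mathbf u}$ have the same tangential trace on $\Gamma_w\cup\Gamma_{\rm out}$. Testing (4.2) with gradients shows that $\mathcal G=P-\nu\varepsilon\operatorname{div}\mathring{\mathbf u}$ satisfies

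$$\int_\Omega\big(\nabla\mathcal G-\mathbf f+\mu\varepsilon\operatorname{curl}(\mathbf n\times\mathcal A\mathring{\mathbf u})\big)\cdot\nabla\zeta=0\ \text{ whenever }\zeta|_{\Gamma_{\rm in}}=0,\qquad\mathcal G|_{\Gamma_{\rm in}}=P_0.\tag{4.3}$$

The mass equation becomes linear in $X=1/P$:

$$\frac{\nu\varepsilon}\gamma\,\mathbf u\cdot\nabla X+\tilde{\mathcal G}X=1,\qquad X|_{\Gamma_{\rm in}}=\frac1{P_0},\qquad\tilde{\mathcal G}=\mathcal G+\nu\varepsilon\big((1-\tau)F_{0s}-\operatorname{div}\mathbf u_\tau\big).\tag{4.4}$$

For $W\in\overline{\mathcal O}$, the field $\mathbf u$ is tangent to the wall and $\mathbf u\cdot\nabla\varphi\ge c_0$. Also $u_1\ge c_0$ near the ends. So every backward trajectory of $\mathbf u$ reaches the inlet, transversally and in bounded time.

**Lemma 4.1.** *There is $\sigma\in(0,\sigma_0]$ such that every solution $W\in\overline{\mathcal O}\cap(W^{1,p}\times W^{2,p})$ of (4.1) satisfies*
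$$\|V\|_{\mathcal X}\le C\tau\varepsilon^{1+\sigma_0},\qquad\|V\|_{\mathcal Y}\le C\varepsilon^\sigma.$$

*Proof.* The first bound follows from Theorems 2.2 and 3.1. For the second, we first prove Hölder bounds in the stretched variable $x/\varepsilon$.

In this variable the right side of (4.3) is bounded, $\mathcal G$ is bounded, and $P_0$ is Lipschitz, all uniformly in $\varepsilon$. Local $W^{1,6}$ estimates on unit balls bound $\mathcal G$ in $C^{1/2}$. By (2.12), $\tilde{\mathcal G}$ is also bounded in $C^{1/2}$. Moreover $\tilde{\mathcal G}=P+O(\eta_0)\ge c_0$, and $\mathbf u$ has Lipschitz constant $O(\eta_0)$.

Follow two backward trajectories, initially at distance $d_0\le1$, until one of them meets the inlet. After time $t$, their distance is at most $d_0e^{C\eta_0t}$. On the other hand, Duhamel's formula for the difference of the values of $X$ carries the damping factor $e^{-c_1t}$. At the final time we use
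$$|X(x)-X(x_0)|\le C|x-x_0|\quad\text{for }x_0\text{ on the inlet}.$$
This holds because $X$ and $\mathbf u\cdot\nabla X$ are bounded, $u_1\ge c_0$ near the inlet, and the inlet data are Lipschitz. For small $\eta_0$ the damping dominates, and the two values of $X$ differ by at most $Cd_0^{1/2}$. Thus $\rho$ is bounded in $C^{1/2}$.

The function $P-P_0$ vanishes on the inlet, so its reflection is bounded in $C^{1/2}$. Local Schauder estimates for (4.2), with datum $\nabla(P-P_0)$ in divergence form and a bounded remainder, then bound $\mathring{\mathbf u}$ in $C^{1,1/2}$. We have shown that

$$V\text{ is bounded in }C^{1/2}\times C^{1,1/2}\text{ in the variable }x/\varepsilon.\tag{4.5}$$

Return to the original variable. Sobolev's inequality and interpolation give
$$\|\mathbf v\|_{L^6}\le C\varepsilon^{1/2+\sigma_0},\qquad\varepsilon\|\nabla\mathbf v\|_{L^6}\le C(\varepsilon\|\nabla\mathbf v\|)^{1/3}\le C\varepsilon^{1/2+\sigma_0/3}.$$
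Since $|\nabla\mathbf u_s|\le C\omega\le C/\varepsilon$, the momentum equation gives
$$\|\nabla(P(\rho)-P(\rho_s))-\varepsilon\mathcal L\mathbf v\|\le C\big(\|\nabla\mathbf v\|+\|\omega V\|+\|\mathbf F_s\|\big)\le C\varepsilon^{1/2+\sigma_0}.$$

Now use the embedding $L^2\subset W^{-1,6}$ and Nečas' inequality $\|f\|_{L^6}\le C(\|\nabla f\|_{W^{-1,6}}+\|f\|)$. They give $\|\varrho\|_{L^6}\le C\varepsilon^{1/2+\sigma_0/3}$. As $d\le3$, the $L^6$ norm of $V$ in the stretched variable is $O(\varepsilon^{\sigma_0/3})$. Interpolation with (4.5) finishes the proof. ∎

From now on $\varepsilon$ is small and fixed. By (3.2) and elliptic regularity, $1-\varepsilon\mathcal L:\mathcal B\to L^p$ is an isomorphism. For $W\in\overline{\mathcal O}$, define $\mathcal T_\tau(W)=(\hat\rho,\hat{\mathbf u})$ as follows. Solve (4.3) for $\mathcal G\in W^{1,p}$, then solve (4.4) for $X>0$, and set
$$P(\hat\rho)=1/X,\qquad\hat{\mathbf u}=\mathbf u_\tau+(1-\varepsilon\mathcal L)^{-1}\big(\mathring{\mathbf u}+\mathbf f-\nabla P(\hat\rho)\big).$$

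At a fixed point, (4.2) and the boundary conditions hold. Uniqueness in (4.3) then gives $\mathcal G=P-\nu\varepsilon\operatorname{div}\mathring{\mathbf u}$, so (4.4) is the mass equation. Hence the fixed points are exactly the solutions of (4.1) in $\overline{\mathcal O}$.

**Lemma 4.2.** *The maps $\mathcal T_\tau$ form a compact homotopy, and $\deg(I-\mathcal T_0,\mathcal O,0)=\pm1$.*

*Proof.* The trajectories of $\mathbf u$ define a $C^1$ change of coordinates, with bounds uniform on $\overline{\mathcal O}$. Integrating (4.4) in these coordinates shows that $X$ is bounded in $W^{1,p}$ and bounded away from zero. It also shows that $X$ depends continuously in $C^0$ on $(\tau,W)$. Thus $\mathcal T_\tau$ is bounded and weakly continuous into $W^{1,p}\times W^{2,p}$. This space embeds compactly in $C^0\times C^1$, which proves the first assertion.

By Lemma 4.1, $W_s$ is the only fixed point of $\mathcal T_0$. We check that $\mathcal T_0$ is differentiable there. The map $W\mapsto\mathcal G$ is smooth into $W^{1,p}$, and
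$$\frac{\nu\varepsilon}\gamma\mathbf u\cdot\nabla(X-X_s)+\tilde{\mathcal G}(X-X_s)=-\frac{\nu\varepsilon}\gamma\mathbf v\cdot\nabla X_s-(\mathcal G-\mathcal G_s)X_s,$$
where $X_s=1/P(\rho_s)$ is smooth. Hence $\|X-X_s\|_{W^{1,p}}=O(\|V\|_{\mathcal Y})$.

Subtracting the linearized equation shows that the remainder in $X$ is $O(\|V\|_{\mathcal Y}^2)$, both in $L^p$ and on the inlet. By the weak form of the last step, the remainder in $\hat{\mathbf u}$ is $O(\|V\|_{\mathcal Y}^2)$ in $H^1$. These remainders are also $O(\|V\|_{\mathcal Y})$ in $W^{1,p}\times W^{2,p}$. By interpolation they are $o(\|V\|_{\mathcal Y})$ in $\mathcal Y$.

Let $\dot V=(\dot\varrho,\dot{\mathbf v})$ be a fixed point of $\mathcal T_0'(W_s)$. By the argument preceding the lemma, it lies in $W^{1,p}\times W^{2,p}$ and solves the linearization of (4.1) at $W_s$. Define $W_t$ by
$$\mathbf u=\mathbf u_s+t\dot{\mathbf v},\qquad h(\rho)=h(\rho_s)+t\,h'(\rho_s)\dot\varrho-\tfrac12t^2|\dot{\mathbf v}|^2.$$
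Then $W_t$ satisfies the essential conditions, and $\|\mathcal N(W_t)-\mathcal N(W_s)\|_*=O(t^2)$. Theorem 3.1 forces $\dot V=0$. Thus $I-\mathcal T_0'(W_s)$ is invertible, and the Leray–Schauder index of $W_s$ is $\pm1$. ∎

**Proof of Theorem 1.1.** Put $\eta_1=\eta_0/2$. By (2.12), we can choose $\eta\le\eta_0$ so that, for small $\varepsilon$,
$$\|W_s-\bar W\|_{L^\infty}+\varepsilon\|\nabla\mathbf u_s\|_{L^\infty}\le\eta_0/4.$$
By Lemma 4.1, no $\mathcal T_\tau$ has a fixed point on $\partial\mathcal O$ when $\varepsilon$ is small. Lemma 4.2 and homotopy invariance give a fixed point of $\mathcal T_1$. It solves (1.1)–(1.3), and it satisfies (1.6) by Lemma 4.1.

Conversely, every solution satisfying (1.6) lies in $\mathcal O$, so Lemma 4.1 gives (1.7). Since $|W_s-\bar W|\le C(\sqrt\varepsilon+E)$, the estimates (1.8) follow.

On the inlet, $W_s=\bar W+W_e$. This function is independent of $g$ and converges to $\bar W$. The assertions about the mass flux follow from $|V|_{\Gamma_{\rm in}}\le C\varepsilon^{1+\sigma_0}$. ∎

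## Appendix A. The hypotheses in slender de Laval nozzles

**Proposition A.1.** *Suppose that the area $S(t)$ of $\Theta(t,\Sigma)$ attains its minimum at a single point $t_*$, with $S''(t_*)>0$. Given $B>0$, for all small $\delta$ the nozzle defined by $\delta\Theta$ carries a solution of (1.4) satisfying (H1)–(H3).*

*Proof.* **Step I: the quasi-one-dimensional flow.** Let $R(q)=h^{-1}(B-q^2/2)$. The function $qR(q)$ has a nondegenerate maximum at the sonic speed $q_*$. By the Morse lemma, the equation
$$q_0R(q_0)S(t)=q_*R(q_*)S(t_*)$$
has a smooth solution with $q_0'(t_*)>0$, such that $q_0-q_*$ has the sign of $t-t_*$. Put $\varphi_0=\int_0^tq_0$.

In the coordinates $x=(t,\delta\Theta(t,y))$, we have $\nabla=\mathsf B_\delta D$ with $\mathsf B_\delta=\operatorname{diag}(1,\Theta_y^{-T})+O(\delta)$. Problem (1.4) becomes
$$\int\mathbf m_\delta(D\varphi)\cdot D\zeta=0,\qquad\mathbf m_\delta(\xi)=|\det\Theta_y|\,R(|\mathsf B_\delta\xi|)\,\mathsf B_\delta^T\mathsf B_\delta\xi,$$
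for all $\zeta$ vanishing at the ends.

The matrix $A_0=\partial_\xi\mathbf m_0(q_0,0)$ satisfies (2.3), with a first block $k_0$ that changes sign exactly at $t_*$. So we may take $\beta=\beta(t)$. This holds for $T=L$, and also for $T=L+1$ after extending the nozzle as a cylinder.

**Step II: uniform invertibility.** We claim that, for small $\delta$ and $|A-A_0|_{C^1}$, solutions of (2.1) satisfy

$$\|\psi\|_H\le C\|\mathbf f\|_{H^1}.\tag{A.1}$$

Otherwise there are solutions with $\|\psi_n\|_H=1$, $\delta_n\to0$, $A_n\to A_0$ and $\mathbf f_n\to0$. A subsequence converges in $L^2$ to a function $\psi(t)\in H$, which is nonzero by (2.4).

Testing with functions of $t$ shows that $\psi'\int_\Sigma k_0\,dy$ is constant. The integral has a simple zero at $t_*$, and $\psi'\in L^2$, so the constant is zero. Hence $\psi=0$, a contradiction.

Lemma 2.1 now gives solvability, with tame estimates (2.5) that are uniform in $\delta$. We apply it on $(0,L)\times\Sigma$ by first extending $A-A_0$ and $\mathbf f$ to $t<L+1$.

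**Step III: the nonlinear problem.** Let $\langle\cdot\rangle$ denote the mean over $\Sigma$. Define $\mathbb P\mathbf f=(\langle f_1\rangle(t)-\langle f_1\rangle(0),\nabla_y\Xi)$, where, for each $t$,
$$\int_\Sigma\nabla_y\Xi\cdot\nabla_y\zeta=\int_\Sigma\big(\mathbf f'\cdot\nabla_y\zeta-\delta\,\partial_t(f_1-\langle f_1\rangle)\zeta\big)\quad\text{for all }\zeta\in H^1(\Sigma).$$
The fields $\mathbf f$ and $\mathbb P\mathbf f$ define the same right side in (2.1), and $\mathbb P\mathbf f=0$ exactly when that right side vanishes. Thus $\mathbb P$ is a projection. It loses at most one derivative, uniformly in $\delta$.

For $\phi$ odd in $t$ on $(-L,L)\times\Sigma$, put $\psi=\langle\phi\rangle+\delta(\phi-\langle\phi\rangle)$. Then, uniformly in $\delta$,
$$C^{-1}\|\phi\|_{H^s}\le\|D\psi\|_{H^s}\le C\|\phi\|_{H^{s+1}}.$$
For $\Lambda\ge1$, consider the map into the range of $\mathbb P$ given by
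$$\mathcal F(\phi)=(\Lambda\delta)^{-1}\,\mathbb P\,\mathbf m_\delta(D\varphi_0+\Lambda\delta\,D\psi).$$
The first component of $\mathbf m_\delta(D\varphi_0)$ has constant mean, and the other components are $O(\delta)$. Hence $\mathcal F(0)=O(\Lambda^{-1})$ in every $H^s$.

We use the Nash–Moser theorem in the form of [20], writing $\|\cdot\|_s$ for Sobolev norms. Its hypotheses are that, for some $m$, all $s\ge m$ and all smooth $\phi$ with $\|\phi\|_{3m}<1$:

- $\|\mathcal F(\phi)\|_s\le C_s(1+\|\phi\|_{s+m})$;
- $\mathcal F'(\phi)$ and $\mathcal F''(\phi)$ are uniformly bounded from $H^{3m}$ to $H^{2m}$;
- $\mathcal F'(\phi)$ has a right inverse $\mathbf f\mapsto v$ with $\|v\|_s\le C_s(\|\mathbf f\|_{s+m}+\|\phi\|_{s+m}\|\mathbf f\|_{2m})$.

If $\|\mathcal F(0)\|_{2m}$ is small in terms of finitely many of these constants, then $\mathcal F$ has a smooth zero with $\|\phi\|_{3m}\le1$.

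By Moser's inequalities and Step II, the hypotheses hold with $m=4$. The constants are independent of $\Lambda$ and $\delta$ as long as $\Lambda\delta$ is small. Choose $\Lambda$ large and then $\delta$ small. We obtain a smooth solution $\varphi=\varphi_0+\Lambda\delta\psi$ of (1.4).

**Step IV: verification.** We have $\mathbf U=q_0\mathbf e_1+O(\delta)$ in $C^1$ with respect to $(t,y)$. This gives (H1), and it places all sonic points at $t=t_*+O(\delta)$. Since $\mathbf U\cdot\nabla=U_1\partial_t+O(1)\nabla_y$, we get $\mathbf U\cdot\nabla q=q_0q_0'+O(\delta)$, which gives (H2). Finally, (A.1) with $T=L$ and $\mathbf f=0$ gives (H3). ∎
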